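\documentclass[12pt]{amsart}
\usepackage{amssymb,amscd,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\def\RR{\mathbb R}
\def\CC{\mathbb C}
\def\ZZ{\mathbb Z}
\def\FF{\mathbb F}
\def\cW{\mathcal W}
\def\cL{\mathcal L}
\def\cS{\mathcal S}
\def\cA{\mathcal A}
\def\HF{\operatorname{HF}}
\def\CF{\operatorname{CF}}
\def\HW{\operatorname{HW}}
\def\Vol{\operatorname{Vol}}
\def\rank{\operatorname{rank}}
\def\core{\operatorname{core}}
\def\htop{h_{\operatorname{top}}}
\def\eps{\varepsilon}

\begin{document}

\title{$C^0$-stable topological entropy of Reeb flows on standard spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The standard contact sphere carries Reeb flows of zero topological entropy, and its symplectic homology vanishes. We show that in every dimension at least five it nevertheless carries contact forms whose entropy survives all $C^0$-small perturbations.

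\medskip\noindent
{\bf Theorem 1.} {\it For every $n\ge3$ there is a starshaped hypersurface $\Sigma_0\subset\RR^{2n}$ such that the Reeb flow on each starshaped hypersurface strictly between $\Sigma_0$ and $\sqrt2\,\Sigma_0$ has positive topological entropy.}

\medskip\noindent
Stability of this kind was known in $\RR^4$, by methods special to three-dimensional flows. We apply the sandwiching method of Macarini and Schlenk after re-embedding the hypersurface into the product of an exotic contractible Stein manifold with a two-sphere. As a consequence, a question of Ginzburg and Ostrover, answered in $\RR^4$ by Alves and Meiwes, has the same answer in all higher dimensions.

\medskip\noindent
{\bf Corollary 1.} {\it For $n\ge3$ there are starshaped polytopes in $\RR^{2n}$ all of whose sufficiently fine starshaped smoothings have positive topological entropy.}

\medskip\noindent
The Stein manifolds constructed on the way also settle the five-dimensional case of the existence problem for dynamically exotic contact spheres.

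\medskip\noindent
{\bf Theorem 2.} {\it There is a Stein fillable contact structure on $S^5$ all of whose Reeb flows have positive topological entropy.}
\end{abstract}

\maketitle

\section{Introduction and main results}

A contact form $\alpha$ on a closed manifold determines a Reeb flow, whose topological entropy we denote by $\htop(\alpha)$. The Reeb field depends on the first derivatives of $\alpha$. A $C^0$-small change of $\alpha$ can therefore change the flow completely, and no perturbation theory of hyperbolic sets applies. This paper is about contact forms on the standard sphere whose entropy stays positive all the same. We first describe the flows and the notion of stability, and then state the results. All contact forms and hypersurfaces are $C^\infty$-smooth.

\subsection{Starshaped hypersurfaces in $\RR^{2n}$}
A closed hypersurface $\Sigma\subset\RR^{2n}$ is {\it starshaped} if every ray from the origin meets it exactly once, and transversely. The form $\lambda_0=\frac12\sum(x_j\,dy_j-y_j\,dx_j)$ restricts to a contact form on $\Sigma$. Radial projection identifies the kernel of this form with the standard contact structure $\xi_0$ on $S^{2n-1}$, and every positive contact form for $\xi_0$ arises in this way. We write $\htop(\Sigma)$ for $\htop(\lambda_0|_\Sigma)$. Ellipsoids have $\htop(\Sigma)=0$.

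\subsection{Stable entropy}
The contact forms with the same cooriented kernel as $\alpha$ are the forms $w\alpha$, with $w$ a positive function. We say that $\alpha$ has {\it $C^0$-stable entropy} if $\htop(w\alpha)$ is bounded below by a positive constant for all $w$ that are uniformly close enough to $1$. For starshaped hypersurfaces, this means that the lower bound holds for all starshaped hypersurfaces in a thin shell around $\Sigma$.

\subsection{Main result}\mbox{}

\medskip\noindent
{\bf Theorem 1.} {\it For every $n\ge3$ there is a starshaped hypersurface $\Sigma_0\subset\RR^{2n}$ such that $\htop(\Sigma)>0$ for every starshaped hypersurface $\Sigma$ in the open shell between $\Sigma_0$ and $\sqrt2\,\Sigma_0$. The lower bound is uniform for $\Sigma$ in any compact subset of this shell.}

\medskip\noindent
{\bf Discussion. 1.}
Macarini and Schlenk \cite{MS} proved that all Reeb flows on the spherization of a manifold with exponentially growing loop space homology have positive entropy. Alves and Meiwes \cite{AM19} found other contact manifolds with this property, using wrapped Floer homology. On such manifolds the entropy is $C^0$-stable, see also Dahinden \cite{Da}. These results concern the contact structure, and so they cannot apply to $\xi_0$.

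\smallskip
{\bf 2.}
In dimension three, stability is also known when the contact structure forces nothing. Alves, Dahinden, Meiwes and Pirnapasov \cite{ADMP} showed that generic contact forms on closed three-manifolds are points of $C^0$ lower semicontinuity of the entropy. Alves and Meiwes \cite{AM26} deduced that there are starshaped polytopes in $\RR^4$ all of whose smoothings have positive entropy, answering a question of Ginzburg and Ostrover. The mechanism is the linking of orbits with closed orbits, which is not available in higher dimensions. For geodesic flows, stability under perturbations within the class of Riemannian metrics is studied in \cite{ADMM}. To our knowledge, no contact form with $C^0$-stable entropy was known on a standard sphere of dimension at least five.

\smallskip
{\bf 3.}
The Floer theory of $\Sigma$ in $\RR^{2n}$ does not help. Multiplying the contact form by a function $\eps$-close to $1$ moves actions of size $T$ by up to $\eps T$. Only classes that persist for a time proportional to $T$ are therefore seen to survive. But the domain bounded by $\Sigma$ is displaceable, so every class in its filtered symplectic homology dies after a bounded time. Our proof changes the ambient symplectic manifold.

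\medskip
The hypersurface $\Sigma_0$ is of a very special shape, and we do not know the answer to the following.

\begin{question}
{\rm Let $n\ge3$. Can a convex hypersurface in $\RR^{2n}$ have $C^0$-stable entropy? Are the starshaped hypersurfaces with $C^0$-stable entropy $C^0$-dense?}
\end{question}

\subsection{Reformulation of Theorem 1}
A dilation by $\sqrt w$ multiplies $\lambda_0$ by $w$. In terms of contact forms, Theorem~1 thus says the following.

\medskip\noindent
{\bf Theorem 1$'$.} {\it For every $n\ge3$ there is a contact form $\alpha$ on $(S^{2n-1},\xi_0)$ with this property: for each $\eps\in(0,\frac12)$ there is $h>0$ such that $\htop(w\alpha)\ge h$ for all smooth functions $w\colon S^{2n-1}\to[1+\eps,2-\eps]$.}

\medskip
In particular, contact forms of zero entropy are not $C^0$-dense on any of these spheres. By a {\it starshaped polytope} we mean a compact polyhedron, not necessarily convex, that contains the origin in its interior and whose boundary meets every ray from the origin exactly once.

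\medskip\noindent
{\bf Corollary 1.} {\it For every $n\ge3$ there are a starshaped polytope $\Pi\subset\RR^{2n}$, a neighbourhood $U$ of $\partial\Pi$ and $h>0$ such that $\htop(\Sigma)\ge h$ for all starshaped hypersurfaces $\Sigma\subset U$.}

\subsection{A dynamically exotic five-sphere}
Alves and Meiwes \cite{AM19} constructed contact structures on $S^3\times S^2$ and on the spheres of dimension $7,9,11,\dots$ all of whose Reeb flows have positive entropy. Their construction does not reach $S^5$. The main geometric ingredient of Theorem~1 fills this gap.

\medskip\noindent
{\bf Theorem 2.} {\it There is a contact structure on $S^5$, filled by a contractible Stein domain, all of whose Reeb flows have positive topological entropy.}

\medskip
Section~\ref{s:idea} explains the strategy. In Section~\ref{s:A} we construct the contractible Weinstein domains on which everything rests. The sandwiching Hamiltonians are introduced in Section~\ref{s:Ham}, and in Section~\ref{s:Floer} we use them to count chords. Theorem~1 is proved in Section~\ref{s:thm1}, and the remaining statements in Section~\ref{s:rest}.

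\section{Idea of the proof}\label{s:idea}

The argument of \cite{MS} has three steps. An unknown Hamiltonian is squeezed between two known ones. The continuation map between the known ones has exponentially large rank, and it factors through the Floer homology of the unknown one, which therefore has exponentially many chords between two Lagrangians. Finally, since this remains true when one Lagrangian is moved, the volume of the other grows exponentially under the flow, and Yomdin's theorem applies.

To run this argument on the standard sphere, we take a {\it contractible} Weinstein domain $A$ of dimension $2n-2$ containing two Lagrangian discs $L_0,L_1$ whose wrapped Floer homology grows exponentially. By the Weinstein $h$-cobordism theorem, the boundary of $A\times D^2$ is the standard contact sphere. The product with $D^2$ destroys the wrapped Floer homology: a circle $E\subset D^2$ bounds a holomorphic disc, and this disc kills the Floer homology of the Lagrangians $L_i\times E$.

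Now close up $D^2$ to a sphere in which $E$ is the equator. The second hemisphere cancels the first, and the Floer homology of $A$ comes back. A hypersurface near $\partial(A\times D^2)$ still fits into $\widehat A\times S^2$, and a Hamiltonian adapted to it can be squeezed between two {\it split} Hamiltonians. The factor $2$ in Theorem~1$'$ is the ratio between the areas of the sphere and the hemisphere.

Several ingredients are borrowed. That multiplication by the equator of $S^2$ preserves Floer-theoretic rigidity is familiar from the work of Entov and Polterovich \cite{EP}. Growth is extracted from the product on wrapped Floer homology as in \cite{AM19}. The family of cotangent fibres in \cite{MS} is replaced by a Lagrangian tomograph in the sense of \c Cineli, Ginzburg and G\"urel \cite{CGG}. Bounding the entropy of a Reeb flow from below by the Floer theory of an embedding into another symplectic manifold is also the theme of Ahn \cite{Ahn}, where the bound is in terms of barcode entropy.

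\section{Contractible Weinstein domains of exponential growth}\label{s:A}

Let $(A,\lambda)$ be a Liouville domain of dimension $2m$ with completion $\widehat A$. Let $r\colon\widehat A\to[0,\infty)$ be the function that equals $1$ on $\partial A$ and is multiplied by $e^\tau$ by the time-$\tau$ Liouville flow. Its zero set is $\core(A)$, and it is smooth elsewhere. A {\it Lagrangian disc} is a properly embedded Lagrangian $L\cong\RR^m$ in $\widehat A$ on which $\lambda$ vanishes outside a compact set. All Floer homologies have coefficients in $\FF_2$.

\begin{proposition}\label{p:A}
For every $m\ge2$ there are a contractible Weinstein domain $A$ of dimension $2m$ and a Lagrangian disc $L\subset\widehat A$ such that the wrapped Floer algebra $\HW(L,L)$ contains a free algebra on two generators.
\end{proposition}

Contractible Weinstein domains with non-zero Floer homology go back to Seidel and Smith \cite{SS} and McLean \cite{Mc}. What we need is exponential growth, already in dimension four.

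\subsection{Wrapped Fukaya categories}
We use the $\ZZ/2$-graded wrapped Fukaya category $\cW(X)$ of a Liouville sector $X$, defined by Ganatra, Pardon and Shende. Modules are $A_\infty$-modules, with values in complexes of any dimension. The following facts will be used.

\begin{itemize}
\item[(W1)] Inclusions of sectors induce functors, compatibly with composition \cite{GPS1}. The sector obtained from $X$ by placing a stop at a Legendrian $\Lambda$ is included in $X$, and the induced functor sends the linking discs of $\Lambda$ to zero objects \cite{GPS2}.

\item[(W2)] Let $P$ be a circle or a compact connected surface with non-empty boundary. Then $\cW(T^*P)$ is generated by a fibre, whose endomorphism algebra is $\FF_2[\pi_1P]$. Modules over $\cW(T^*P)$ are local systems of complexes on $P$, and restriction of modules to a subsurface or to a boundary circle is restriction of local systems \cite{Ab,GPS3}.

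\item[(W3)] There is a fully faithful K\"unneth functor $\cW(X)\otimes\cW(Y)\to\cW(X\times Y)$ sending $(K,K')$ to $K\times K'$ \cite{GPS2}.

\item[(W4)] If $X=X_1\cup X_2$ is glued along a hypersurface with neighbourhood $F\times T^*[0,1]$, where $F$ is Weinstein, then the functor from the homotopy pushout of $\cW(X_1)\leftarrow\cW(F)\to\cW(X_2)$ to $\cW(X)$ is fully faithful \cite{GPS2}.

\item[(W5)] Attaching a subcritical handle away from the boundary of a Lagrangian $L$ does not change the algebra $\HW(L,L)$ \cite{GPS2}.
\end{itemize}

A module can always be extended along a fully faithful functor, by Kan extension. Hence (W4) has the following consequence: {\it modules over $\cW(X_1)$ and $\cW(X_2)$ whose restrictions to $\cW(F)$ are quasi-isomorphic are the restrictions of one module over $\cW(X)$.}

\subsection{Proof of Proposition~\ref{p:A}}
We take $m=2$ in the first four steps.

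\smallskip\noindent
{\it Step 1. A Weinstein domain with few two-cells.}
Let $\overline P$ be a closed oriented surface of genus three, and let $P'\subset\overline P$ be a pair of pants whose complement consists of three one-holed tori. Remove three open discs from the first of these tori, and call the resulting surface $P$.

Let $Y$ be the two-dimensional sector obtained by thickening a tripod, that is, the plane with three stops. Each of the sectors $T^*P$ and $T^*S^1\times Y$ has three boundary components, with collars $T^*S^1\times T^*[0,1)$. Glue them by means of diffeomorphisms from the three boundary circles of $P$ to $S^1$, two preserving and one reversing the orientation. In other words, we attach $T^*P$ to $T^*S^1\times\CC$ along three Legendrian circles $S^1\times\{\text{point}\}$. A handle decomposition of $P$ relative to $\partial P$ turns this into a sequence of Weinstein handle attachments. We obtain the completion of a Weinstein domain $A_0$, which retracts onto
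$$
K=P\cup(S^1\times\text{tripod}).
$$
The space $K$ is homotopy equivalent to the two-complex of the presentation
\begin{equation}\label{e:pres}
\Bigl\langle a_1,b_1,a_2,b_2,a_3,b_3,t_1,t_2,e\ \Big|\ \prod_{i=1}^3[a_i,b_i]\cdot e\cdot t_1et_1^{-1}\cdot t_2e^{-1}t_2^{-1}\Bigr\rangle .
\end{equation}
Here $e$ is the class of $S^1$. The loops $a_i,b_i$ come from the three tori, and $t_1,t_2$ run through the first torus and the tripod. All eight are freely homotopic into $K\setminus P'$.

\smallskip\noindent
{\it Step 2. A module over $\cW(\widehat A_0)$.}
Put $\mu_0=\FF_2[\pi_1\overline P]$ and $\mu=\mu_0\oplus\mu_0[1]$. Then $\mu\cong\mu[1]$, since the grading is modulo two. The regular representation of $\pi_1\overline P$ defines a local system on $P$ with stalk $\mu$, and so a module $M_1$ over $\cW(T^*P)$. This local system is constant along the boundary circles of $P$, because they bound discs in $\overline P$.

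Let $\gamma_1,\gamma_2,\gamma_3\subset Y$ be the arcs parallel to the three boundary components. In $\cW(Y)$ the arcs $\gamma_1,\gamma_2$ span the $A_2$-quiver, and $\gamma_3$ is, up to shift, the cone of its arrow. (This is the surgery exact triangle of \cite{GPS2}.) Let $p\colon\mu\to\mu$ be the projection onto the summand $\mu_0$. It is a representation of the quiver, and the cohomology of its cone is
$$
\operatorname{coker}p\oplus(\ker p)[1]=\mu_0[1]\oplus\mu_0[2]\cong\mu .
$$
Thus $p$ defines a module over $\cW(Y)$ that takes the value $\mu$ on all three arcs. Tensor it with the constant local system of rank one on $S^1$. By (W3), the result extends to a module $M_2$ over $\cW(T^*S^1\times Y)$. The $j$th boundary component gives the functor of multiplication by $\gamma_j$, so the restriction of $M_2$ to each boundary component is the constant local system with stalk $\mu$. By (W4), the modules $M_1$ and $M_2$ are restrictions of a module $M$ over $\cW(\widehat A_0)$.

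\smallskip\noindent
{\it Step 3. Making the domain contractible.}
The core has codimension two. The loops $a_i,b_i,t_1,t_2$ can therefore be pushed off it and then to infinity, within the complement of the sector $T^*P'$. Approximate them by a Legendrian link $\Lambda$ in this part of the contact boundary, and let $A$ be the result of attaching eight Weinstein two-handles to $A_0$ along $\Lambda$. The relation in \eqref{e:pres} becomes $e=1$, so $A$ is simply connected. It has the homotopy type of a two-complex of Euler characteristic $1-9+9=1$. Hence $A$ is contractible.

As a union of sectors, $\widehat A=X_1\cup X_2$. Here $X_1$ is $\widehat A_0$ stopped at $\Lambda$, the sector $X_2$ consists of eight copies of $T^*D^2$, and $F=T^*\Lambda$. Restrict $M$ to $\cW(X_1)$. The fibres of $F$ are sent to the linking discs of $\Lambda$, so by (W1) and (W2) the restriction of $M$ to $\cW(F)$ vanishes. We can therefore glue $M$ to the zero module over $\cW(X_2)$, and get a module $M'$ over $\cW(\widehat A)$. Since $T^*P'\subset X_1$, the restriction of $M'$ to $\cW(T^*P')$ is that of $M_1$.

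\smallskip\noindent
{\it Step 4. The free algebra.}
Let $L$ be a fibre of $T^*P'$, viewed as a Lagrangian disc in $\widehat A$. The inclusion $T^*P'\subset\widehat A$ gives an algebra homomorphism
$$
\FF_2[\pi_1P']\to\HW(L,L).
$$
The algebra $\HW(L,L)$ acts on the cohomology $\mu$ of $M'(L)$. The resulting action of $\FF_2[\pi_1P']$ is the restriction of the regular representation of $\pi_1\overline P$. It is faithful, because $\pi_1P'$ injects into $\pi_1\overline P$. So the homomorphism is injective. Since $\pi_1P'$ is free of rank two, the case $m=2$ follows.

\smallskip\noindent
{\it Step 5. Higher dimensions.}
Suppose that $(A,L)$ has been constructed in dimension $2m$. By (W3), the wrapped Floer algebra of the disc $L\times\text{fibre}$ in $\widehat A\times T^*S^1$ contains $\HW(L,L)$. Attach a two-handle along an isotropic circle that generates the fundamental group and misses the boundary of this disc. The new domain is contractible. The handle is subcritical because $2<m+1$, so (W5) completes the induction. \qed

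\subsection{Growth of wrapped Floer homology}\label{ss:growth}
Fix $m\ge2$ and $(A,L)$ as in Proposition~\ref{p:A}. A neighbourhood of the disc $L$ is modelled on a conical neighbourhood of a fibre of $T^*\RR^m$. Let $L_0=L$ and let $L_1$ be a nearby fibre. These two Lagrangian discs are disjoint, and isomorphic in $\cW(\widehat A)$.

On $L_0\cup L_1$ the form $\lambda$ has a compactly supported primitive. Extend it to a compactly supported function on $\widehat A$, enlarge $A$ so that its interior contains the support, and subtract the differential of this function from $\lambda$. We keep the name $\lambda$ for the new Liouville form, and define $r$ and $\core(A)$ with respect to it. Now
$$
\lambda|_{L_0}=\lambda|_{L_1}=0 .
$$
After perturbing $\partial A$, all Reeb chords from $L_0\cap\partial A$ to $L_1\cap\partial A$ are non-degenerate. Their lengths form a closed discrete set $\cS\subset(0,\infty)$.

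For positive $a\notin\cS$, let $\HW^a$ be the Floer homology of $(L_0,L_1)$ for a Hamiltonian that equals $ar+\text{const}$ near infinity. The direct limit of these groups under the continuation maps is $\HW(L_0,L_1)$.

\begin{lemma}\label{l:growth}
There are $c,a_1>0$ such that $\rank(\HW^a\to\HW^b)\ge e^{ca}$ for all $b\ge a\ge a_1$ outside $\cS$.
\end{lemma}

\begin{proof}
Let $x,y$ generate a free subalgebra of $\HW(L_0,L_0)$, and let $v\in\HW(L_0,L_1)$ be an isomorphism. These three classes come from Hamiltonians of slope at most some $a_0$. The product of classes of slopes $a'$ and $a''$ has slope at most $a'+a''$. The products of $v$ with the $2^j$ words of length $j$ in $x,y$ are linearly independent, and they lie in the image of $\HW^a$ as soon as $a>(j+1)a_0$. Finally, the map $\HW^a\to\HW(L_0,L_1)$ factors through $\HW^b$.
\end{proof}

\subsection{The standard sphere as a hypersurface in $\widehat A\times\CC$}\label{ss:sphere}
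Put $n=m+1$, and give $\widehat A\times\CC$ the Liouville form $\lambda+\lambda_0$. Write $D(s)=\{z\in\CC\mid\pi|z|^2<s\}$. The time-$\tau$ Liouville flow multiplies both $r$ and $\pi|z|^2$ by $e^\tau$.

Choose a smooth unbounded function $\beta$ with $\beta=0$ on $[0,1]$ and $\beta'>0$ on $(1,\infty)$. The closed hypersurface
\begin{equation}\label{e:S}
S=\bigl\{\beta(r)+\pi|z|^2=\tfrac12\bigr\}\subset\widehat A\times\CC
\end{equation}
is transverse to the Liouville field. So $\alpha=(\lambda+\lambda_0)|_S$ is a contact form.

\begin{lemma}\label{l:standard}
$(S,\ker\alpha)$ is contactomorphic to $(S^{2n-1},\xi_0)$.
\end{lemma}

\begin{proof}
We changed $\lambda$ only inside $\{r<1\}$. Hence $S$ is transverse to the Liouville fields of all forms in the linear interpolation between the old and the new $\lambda$. By Gray's theorem we may work with the original Weinstein structure.

Then $S$ bounds a Weinstein domain $W$ of dimension $2n\ge6$ all of whose handles have index at most $m<n$. It is contractible. Its boundary is simply connected, since the core has codimension at least three. By Smale's $h$-cobordism theorem, the complement in $W$ of a small standard ball around a minimum is a product cobordism. The Weinstein $h$-cobordism theorem \cite[Corollary~14.2]{CE} states that a flexible, in particular a subcritical, Weinstein structure on a product cobordism of dimension greater than four is homotopic to one without critical points. So the two boundary components are contactomorphic.
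\end{proof}

\section{The sandwiching Hamiltonians and their actions}\label{s:Ham}

As in \cite{MS}, Hamiltonian vector fields are defined by $\omega(X_H,\cdot)=-dH$. A {\it chord} of $H$ is a trajectory $x\colon[0,1]\to\widehat A$ from $L_0$ to $L_1$, and its action is $\cA_H(x)=\int x^*\lambda-\int H\,dt$.

Suppose that $H=h(r)$, with $h$ non-decreasing and constant near $0$. Since $L_0$ and $L_1$ are disjoint and invariant under the Liouville flow, the chords of $H$ lie on the levels $r$ with $h'(r)\in\cS$. They are non-degenerate if $h''(r)\ne0$, and their action is
\begin{equation}\label{e:action}
r\,h'(r)-h(r).
\end{equation}

\subsection{The Hamiltonians $g\le f_R\le f_\rho$ on $\widehat A$}
Fix radii $0<4\rho\le R$. Call a number $t\ge\max(2,a_1R)$ {\it regular} if neither $a=t/R$ nor $b=t/\rho$ belongs to $\cS$. Above this bound, only a discrete set of numbers fails to be regular.

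Given a regular $t$, choose $\gamma\in(0,a)$ such that $\cS$ misses $(a-\gamma,a]$ and $(b-\gamma,b]$. Put $\eta=\rho\gamma/2<t$, and choose $\delta\in(0,\rho/2)$ with $2b\delta<\eta$. Let $\chi$ be a smooth convex function that is constant near $0$, equals $r$ for $r\ge\delta$, and has $\chi''>0$ wherever $0<\chi'<1$. For $\sigma\in\{\rho,R\}$ set
$$
\ell_\sigma(r)=-t+\frac t\sigma\,\chi(r).
$$
Let $f_\sigma$ be a smoothing of $\min(\ell_\sigma,0)$ that equals $\ell_\sigma$ on $[0,\sigma-\delta]$, vanishes on $[\sigma+\delta,\infty)$, and has $f_\sigma''<0$ in between. Then
\begin{equation}\label{e:order}
-t\le f_\sigma\le\min(\ell_\sigma,0),\qquad \ell_R\le\ell_\rho,\qquad f_R\le f_\rho .
\end{equation}
The last inequality is clear outside $[\rho-\delta,\rho+\delta]$, and on this interval $f_R\le-t/2\le f_\rho$.

Finally, put $g=f_R-u$, where $u$ is a non-increasing function with $u=t$ on $[0,R/2]$ and $u=0$ on $[3R/4,\infty)$. We choose $u$ so that all chords of $g$ are non-degenerate. Then
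\begin{equation}\label{e:g}
g\le f_R\le0,\qquad g\le-\tfrac32t\ \text{ on }\{r\le R/2\}.
\end{equation}

\subsection{The actions of their chords}
Set
$$
I=[0,t-\eta),\qquad J=[t-\eta,\infty).
$$

\begin{lemma}\label{l:actions}
Let $\sigma\in\{\rho,R\}$.
\begin{itemize}
\item[(i)] All chords of $\ell_\sigma$, and the chords of $f_\sigma$ in $\{r\le\sigma-\delta\}$, lie in $\{r<\delta\}$ and have action in $J$.
\item[(ii)] The chords of $f_\sigma$ in $\{r>\sigma-\delta\}$ have action in $I$.
\item[(iii)] The chords of $g$ in $\{r\le R-\delta\}$ have action in $J$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Where the slope is $t/\sigma$ there are no chords. On $[0,\delta]$ we have $\chi\le\delta$, so \eqref{e:action} equals $t+\frac t\sigma(r\chi'-\chi)\ge t-b\delta>t-\eta$.

(ii) Such a chord lies on a level $r<\sigma+\delta$ where $0<f_\sigma'\le t/\sigma-\gamma$ and $-b\delta\le f_\sigma\le0$. Its action is positive and at most
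$$
(\sigma+\delta)\Bigl(\frac t\sigma-\gamma\Bigr)+b\delta\le t-\sigma\gamma+2b\delta<t-\eta .
$$

(iii) On $[0,R-\delta]$ the expression \eqref{e:action} for $f_R$ is at least $t-b\delta$. Passing to $g$ adds $u-ru'\ge0$.
\end{proof}

\subsection{The Hamiltonians $G_-\le F\le G_+$ on $\widehat A\times S^2$}\label{ss:GFG}
Let $S^2$ be the round sphere of area one. Identify $D(1)$ symplectically with the complement of a pole, so that $\partial D(\frac12)$ becomes the equator $E_0$. Fix $s_0\in(\frac12,1)$, and let $E_1\subset D(s_0)$ be a second great circle, close to $E_0$. Put
$$
X=\widehat A\times S^2,\qquad \cL_i=L_i\times E_i\quad(i=0,1).
$$
The Lagrangians $\cL_0$ and $\cL_1$ are disjoint. Consider the sets
$$
B_-=\{r\le2\rho\}\times\overline{D(s_0)},\qquad B_+=\{r<R/2\}\times D(1),
$$
and assume from now on that $4\rho<R$, so that $B_-\subset B_+$. A function $F\colon[0,1]\times X\to\RR$ is {\it $t$-admissible} if it has compact support in $[0,1]\times B_+$ and
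$$
-\tfrac32t\le F\le0,\qquad F=-t\ \text{ on }[0,1]\times B_- .
$$
Choose $k\colon S^2\to[0,1]$ with $k=0$ near $E_0\cup E_1$ and $k=1$ outside $D(s_0)$, and define
$$
G_-=g(r),\qquad G_+=f_\rho(r)+t\,k(z).
$$

\begin{lemma}\label{l:sandwich}
If $F$ is $t$-admissible, then $G_-\le F\le G_+$.
\end{lemma}

\begin{proof}
By \eqref{e:g}, we have $G_-\le-\frac32t\le F$ on $B_+$, and $G_-\le0=F$ elsewhere. On $B_-$ we have $F=-t\le G_+$. At a point outside $B_-$, either $r>2\rho$ and then $f_\rho=0$, or $k=1$. In both cases $G_+\ge0\ge F$.
\end{proof}

\section{Lagrangian Floer homology}\label{s:Floer}

\subsection{Definition and continuation homomorphisms}
We need filtered Floer homology in two standard settings.

The first is the exact triple $(\widehat A,L_0,L_1)$, with Hamiltonians that are affine in $r$ near infinity, of slope not in $\cS$, see \cite{AS}.

The second is $(X,\cL_0,\cL_1)$, with Hamiltonians that depend only on $z\in S^2$ outside a compact set. There we use almost complex structures that are products of a cylindrical structure on $\widehat A$ and the usual one on $S^2$. The $\widehat A$-component of a Floer trajectory is then holomorphic near infinity, and the maximum principle confines all trajectories to a compact set.

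Since $\widehat A$, $L_0$ and $L_1$ are contractible, all areas and Maslov indices of discs, spheres and annuli in the second setting come from $(S^2,E_0,E_1)$. Areas lie in $\frac12\ZZ$, and the Maslov index is four times the area. So the setting is monotone, with minimal Maslov number two. Through each point of $\cL_i$ there pass two discs of index two, namely the hemispheres, and hence the Floer differential squares to zero modulo two \cite{Oh,BC}. The action of a chord is defined modulo $\frac12\ZZ$. A {\it capped chord} is a chord together with a real lift of its action.

In either setting, let $H$ be non-degenerate and let $I'$ be a half-open interval. The complex $\CF^{I'}(H)$ is the $\FF_2$-vector space generated by the (capped) chords with action in $I'$, and $\HF^{I'}(H)$ is its homology. The differential decreases the action. For $H^-\le H^+$, a monotone homotopy induces a continuation homomorphism
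$$
\HF^{I'}(H^-)\to\HF^{I'}(H^+).
$$
It does not depend on the auxiliary choices. These homomorphisms are compatible with composition and with the long exact sequences of adjacent intervals.

\begin{lemma}\label{l:local}
In the exact setting, let $H^-\le H^+$ agree near every chord of $H^-$ or of $H^+$ with action in $I'$. Then $\HF^{I'}(H^-)\to\HF^{I'}(H^+)$ is an isomorphism.
\end{lemma}

\begin{proof}
The two complexes have the same generators, with the same actions. Use a monotone homotopy by convex combinations. It is constant near these chords, so each of them gives a regular stationary solution of the continuation equation. All other solutions strictly decrease the action. The chain map is therefore triangular, with ones on the diagonal.
\end{proof}

\subsection{From wrapped Floer homology to the sandwich in $\widehat A$}

\begin{proposition}\label{p:rank}
For regular $t$, the homomorphism $\HF^I(g)\to\HF^I(f_\rho)$ has rank at least $e^{ct/R}$.
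\end{proposition}

\begin{proof}
By \eqref{e:order} there is a commutative diagram
$$
\begin{CD}
\HF^J(\ell_R) @<<< \HF^J(f_R) @>{\partial}>> \HF^I(f_R)\\
@VVV @VVV @VVV\\
\HF^J(\ell_\rho) @<<< \HF^J(f_\rho) @>{\partial}>> \HF^I(f_\rho)
\end{CD}
$$
in which $\partial$ is the connecting homomorphism and the other arrows are continuation homomorphisms.

The arrows pointing to the left are isomorphisms, by Lemmas~\ref{l:actions} and~\ref{l:local}. All chords of $f_\sigma$ have action in $I\cup J$. The total Floer homology of $f_\sigma$ vanishes, because $f_\sigma$ has compact support and $L_0\cap L_1=\emptyset$. So the maps $\partial$ are isomorphisms too. By Lemma~\ref{l:actions}\,(i), the left column is the map $\HW^{t/R}\to\HW^{t/\rho}$. Lemma~\ref{l:growth} thus shows that the right column has rank at least $e^{ct/R}$.

The functions $g$ and $f_R$ agree on $\{r\ge3R/4\}$. By Lemma~\ref{l:actions}, their chords with action in $I$ lie in $\{r>R-\delta\}$. Hence $\HF^I(g)\to\HF^I(f_R)$ is an isomorphism by Lemma~\ref{l:local}. Composing it with the right column proves the proposition.
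\end{proof}

\subsection{From the sandwich in $\widehat A$ to chords in $\widehat A\times S^2$}

\begin{theorem}\label{t:chords}
Let $t$ be regular. Every non-degenerate $t$-admissible Hamiltonian $F$ has at least $e^{ct/R}/(2t+1)$ chords from $\cL_0$ to $\cL_1$.
\end{theorem}

\begin{proof}
We first look at $(S^2,E_0,E_1)$. For the zero Hamiltonian, the chords are the two points of $E_0\cap E_1$, and there is exactly one capped chord in each degree. The four lunes cancel in pairs, so the differential vanishes.

The Hamiltonian $tk$ vanishes near $E_0\cup E_1$. It therefore has the same capped chords, with the same actions and degrees. The continuation map from $0$ to $tk$ preserves the degree and is an isomorphism on total homology. As there is only one generator in each degree, the differential of $tk$ vanishes and the continuation map is the identity.

The Hamiltonians $G_\pm$ are split. Compute their Floer complexes, and the continuation map between them, with split data. The differential and the continuation map are then the tensor products of those of the factors. By the previous paragraph, $\HF^I(G_-)\to\HF^I(G_+)$ is the direct sum of the maps
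$$
\HF^{I-\cA(y)}(g)\to\HF^{I-\cA(y)}(f_\rho)
$$
over the capped chords $y$ in $S^2$. We normalize the action on $S^2$ so that $\cA(y)=0$ for one of them. By Proposition~\ref{p:rank}, the sum has rank at least $e^{ct/R}$.

By Lemma~\ref{l:sandwich}, this map factors as
$$
\HF^I(G_-)\to\HF^I(F)\to\HF^I(G_+).
$$
So $F$ has at least $e^{ct/R}$ capped chords with action in $I$. The interval $I$ has length less than $t$, so each chord accounts for at most $2t+1$ of them.
\end{proof}

\section{Proof of Theorem 1}\label{s:thm1}

We prove Theorem~1$'$ for the contact form $\alpha$ on the hypersurface $S$ of \eqref{e:S}. This suffices by Lemma~\ref{l:standard}.

Fix $\eps\in(0,\frac12)$, and let $w\colon S\to[1+\eps,2-\eps]$ be smooth. Move each $x\in S$ by the Liouville flow for the time $\log w(x)$. This gives a hypersurface $\Sigma\subset\widehat A\times\CC$ on which $\lambda+\lambda_0$ induces the contact form $w\alpha$. Let $q$ be the function on $\widehat A\times\CC$ that equals $1$ on $\Sigma$ and is multiplied by $e^\tau$ by the time-$\tau$ Liouville flow.

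Choose $\eps'>0$ with $(1-\eps')(1+\eps)>1$ and $(1+\eps')(2-\eps)<2$. By \eqref{e:S}, we can then find $s_0$, $\rho$ and $R$, depending on $\eps$ but not on $w$, such that
\begin{equation}\label{e:B}
B_-\subset\{q<1-\eps'\},\qquad\{q\le1+\eps'\}\subset B_+ .
\end{equation}
In particular, $\{q\le1+\eps'\}$ is a subset of $X$.

Fix a smooth non-increasing function $\kappa\colon\RR\to[0,1]$ with $\kappa=1$ on $(-\infty,1-\eps'/2]$ and $\kappa=0$ on $[1+\eps'/2,\infty)$. Extend $\kappa\circ q$ by zero to $X$, and let $\varphi^t$ be the Hamiltonian flow of $-\kappa\circ q$. By Sard's theorem, there is $\eps''\in(\eps'/2,\eps')$ such that $\cL_0$ is transverse to the boundary of
$$
Z=\{|q-1|\le\eps''\}.
$$
The shell $Z$ is compact, invariant under $\varphi^t$, and contained in $B_+\setminus B_-$. Outside $Z$ and near $\partial Z$ the flow is stationary.

\subsection{From chords to volume growth}
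Fix a Riemannian metric on $X$, and put $N_t=\varphi^t(\cL_0\cap Z)$.

\begin{proposition}\label{p:volume}
There is $C>0$ such that $\Vol(N_t)\ge C^{-1}e^{ct/R}/(2t+1)$ for all regular~$t$.
\end{proposition}

\begin{proof}
Choose functions $K_1,\dots,K_l\ge0$, with compact support in $B_+\setminus B_-$, whose Hamiltonian vector fields span $T_xX$ at every $x\in Z$. For $s\in\RR^l$, let $\psi_s^\tau$ be the flow of $K_s=-\sum s_jK_j$, and put $\psi_s=\psi^1_s$. Take a cube $Q=(0,\eps_0)^l$ so small that for all $s\in\overline Q$:
\begin{itemize}
\item $-1\le K_s\le0$;
\item $\psi_s(\cL_0)\cap\cL_1=\emptyset$;
\item for every $x\in Z$, the map $s'\mapsto\psi_{s'}(x)$ is a submersion at $s$.
\end{itemize}
The time-one map of the Hamiltonian
$$
F_s(\tau,\cdot)=K_s-t\,\kappa\circ q\circ(\psi_s^\tau)^{-1}
$$
is $\psi_s\circ\varphi^t$. The maps $\psi_s^\tau$ are supported in $B_+\setminus B_-$, and $t\ge2$. Together with \eqref{e:B}, this shows that $F_s$ is $t$-admissible.

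The chords of $F_s$ correspond to the points $x\in\varphi^t(\cL_0)$ with $\psi_s(x)\in\cL_1$. By the second condition on $Q$, such a point does not lie on $\cL_0$. It therefore lies in the interior of $N_t$. By the third condition,
$$
\mathcal Z=\{(s,x)\in Q\times N_t\mid\psi_s(x)\in\cL_1\}
$$
is a manifold of dimension $l$. The Hamiltonian $F_s$ is non-degenerate exactly when $s$ is a regular value of the projection $\mathcal Z\to Q$, and this is the case for almost every $s$. Theorem~\ref{t:chords} and the area formula give
$$
\Vol(Q)\,\frac{e^{ct/R}}{2t+1}\le\int_Q\#\{x\mid(s,x)\in\mathcal Z\}\,ds\le\Vol(\mathcal Z).
$$

Now consider the other projection $\mathcal Z\to N_t$. Its fibres are the sets $\{s\in Q\mid\psi_s(x)\in\cL_1\}$, whose volumes are bounded uniformly in $x\in Z$. On the compact set $\overline Q\times Z$, the derivative of $\psi_s(x)$ in $x$ is bounded, and its derivative in $s$ has a bounded right inverse. So every unit vector tangent to $N_t$ lifts to a vector tangent to $\mathcal Z$ whose length is bounded independently of $t$. By the coarea formula, $\Vol(\mathcal Z)\le C'\Vol(N_t)$ with $C'$ independent of $t$.
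\end{proof}

Every interval $[j,j+1]$ with $j$ large contains a regular $t$, and the maps $\varphi^\tau$, $0\le\tau\le1$, distort volumes by a bounded factor. Hence
\begin{equation}\label{e:volgrowth}
\liminf_{j\to\infty}\frac1j\log\Vol\bigl(\varphi^j(\cL_0\cap Z)\bigr)\ge\frac cR .
\end{equation}

\subsection{From volume growth in the shell to entropy on $\Sigma$}
By Yomdin's theorem \cite{Y}, the exponential growth rate of the volume of a compact submanifold under a $C^\infty$-diffeomorphism of a compact manifold is at most the topological entropy. So \eqref{e:volgrowth} gives $\htop(\varphi^1|_Z)\ge c/R$.

The flow $\varphi^t$ preserves $q$. By Bowen's theorem \cite[Corollary~18]{Bo}, its entropy on $Z$ is the supremum of its entropies on the levels of $q$. The Liouville flow conjugates $\varphi^t$ on the level $\{q=v\}$ to the Reeb flow of $\Sigma$, run at the constant speed $|\kappa'(v)|$. Therefore $\htop(\varphi^1|_Z)=\max|\kappa'|\cdot\htop(w\alpha)$, and
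$$
\htop(w\alpha)\ge\frac{c}{R\,\max|\kappa'|}>0 .
$$
The right hand side does not depend on $w$. This proves Theorem~1$'$, and with it Theorem~1. \qed

\section{Proofs of Corollary 1 and Theorem 2}\label{s:rest}

\begin{proof}[Proof of Corollary 1]
Take a simplicial convex polytope inscribed in the unit sphere, with very small faces. Move its vertices along their rays to the hypersurface $2^{1/4}\,\Sigma_0$. The simplices spanned by the new vertices bound a starshaped polytope $\Pi$. If the faces are small enough, then $\partial\Pi$ lies in the open shell of Theorem~1. Let $U$ be a neighbourhood of $\partial\Pi$ with compact closure in this shell.
\end{proof}

\begin{proof}[Proof of Theorem 2]
Let $A$ be the domain of Proposition~\ref{p:A} with $m=3$. It is contractible and has only handles of index at most three, so its boundary is simply connected. By Smale's $h$-cobordism theorem, $A$ is a smooth six-ball and $\partial A$ is diffeomorphic to $S^5$. A Weinstein domain can be deformed to a Stein domain \cite{CE}, so the contact structure on $\partial A$ has a contractible Stein filling.

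Every contact form for this structure is induced by $\lambda$ on a hypersurface $\Sigma\subset\widehat A$ that is transverse to the Liouville field and encloses $\core(A)$. We repeat the proof of Theorem~1 without the factor $S^2$. That is, we take
$$
X=\widehat A,\quad\cL_i=L_i,\quad B_-=\{r\le2\rho\},\quad B_+=\{r<R/2\},\quad G_-=g,\quad G_+=f_\rho .
$$
For $\eps'=\frac12$, condition \eqref{e:B} holds once $\rho$ is small and $R$ is large. Lemma~\ref{l:sandwich} remains true, and Theorem~\ref{t:chords} now follows directly from Proposition~\ref{p:rank}. The rest of Section~\ref{s:thm1} is unchanged, and shows that the Reeb flow of $\Sigma$ has positive topological entropy.
\end{proof}

\end{document}
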